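\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{remark}[Theorem]{Remark}
\newcommand{\qed}{\hfill\rule{6pt}{6pt}\medskip}
\newcommand{\pf}{\noindent{\sc Proof.} }
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Bound states of Einstein--Dirac--Maxwell systems\\ at and beyond the extremal charge\thanks{AMS Subject Classification: 34B40, 34C23, 34L40, 83C22.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\medskip
\noindent{\small
We study the nodal solutions of a radial Dirac system coupled to its own gravitational and electric fields. We prove that fermions of large mass $m$ and charge $e$ form static bound states, with any number of nodes, whenever $|e-m|\le c\,m^{-3}$. In particular, gravity can bind fermions whose charge exceeds their mass, as Finster, Smoller and Yau observed numerically. We also obtain global continua of solutions for $0<e/m\le1$, and we show that no bound state of positive energy exists if $e\ge\sqrt3\,m$.}

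\medskip
\noindent{\bf Keywords.} Dirac system, Einstein--Dirac--Maxwell equations, extremal charge, rotation number, global continuum.

\section{Introduction}

The main object of this paper is an existence result (Theorem \ref{main}) for the planar Dirac system
\begin{equation}\label{intro}
\frac{d\alpha}{ds}=\frac kR\,\alpha-m(E+1)\beta,\qquad
\frac{d\beta}{ds}=m(E-1)\alpha-\frac kR\,\beta,\qquad s>0,
\end{equation}
where $E=(\omega-e\phi)T/m$, and where the metric
\[
T(s)^{-2}dt^2-ds^2-R(s)^2d\Omega^2
\]
and the electrostatic potential $\phi(s)$ are generated by $(\alpha,\beta)$ itself. This is the static Einstein--Dirac--Maxwell system of F. Finster-J. Smoller-S.-T. Yau \cite{FSY2,FSY3}. It describes a filled shell of $2|k|$ fermions of mass $m>0$, charge $e>0$ and frequency $\omega$, in Planck units; the sign of $k\in\Z\setminus\{0\}$ selects the parity. We look for \emph{particle-like} solutions, which are regular at the centre, asymptotically flat and normalized, and we ask the local energy $E$ to be positive.

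In Newtonian physics two such particles repel each other with the force $(e^2-m^2)/R^2$, so that no binding is expected when $e\ge m$. Nevertheless, the computations in \cite{FSY2} produced solutions with $e=m$, along a branch on which $m\to+\infty$ and $m-\omega\to0$, and even solutions with $e>m$. M. Hern\'andez M\'arquez-M. Alcubierre \cite{HA} have recently found numerical solutions up to $e/m=1.052$. For numerical results on uncharged fermions we refer to \cite{FSY1,LHHD}.

Existence proofs in the uncharged case are due to E. Bird \cite{Bi}, S. Rota Nodari \cite{RN1} and D. Stuart \cite{St}; they concern weak fields. The work closest to ours is \cite{RN2}, where S. Rota Nodari obtains two-fermion solutions with $e<m$ by perturbing the ground state of the Choquard equation. That approach is not available when $e\ge m$, since the Newtonian limit problem then has no solution. As far as we know, no existence result has been proved in this range.

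We show that for every $k$ and every number of nodes a particle-like solution exists whenever
\begin{equation}\label{wedge}
m\ge m_0,\qquad |e-m|\le c\,m^{-3},
\end{equation}
for suitable positive constants $m_0$ and $c$. For these solutions $m-\omega$ is of order $m^{-3}$, while the gravitational field stays strong as $m\to+\infty$. We also obtain continua of solutions with unbounded central redshift for every ratio $e/m\in(0,1]$, and solutions with $e>m$ and arbitrarily large redshift (Theorem \ref{branches}). In the opposite direction, we prove (Theorem \ref{necessary}) that every particle-like solution of positive energy satisfies
\begin{equation}\label{nec-intro}
e^2<\Big(3-\frac2{\sup E}\Big)\,\omega^2<3m^2 .
\end{equation}
The critical charge-to-mass ratio is therefore finite and strictly larger than its Newtonian value.

Our starting point is the paper by A. Capietto-W. Dambrosio-D. Papini \cite{CDP}, where global continua of solutions of a radial nonlinear Dirac system are labelled by a rotation number. There the potential is prescribed, and the continua bifurcate from eigenvalues in the spectral gap. Here the linearization at zero has no eigenvalues, and we use the angular coordinate in a shooting argument of Wa\.zewski type. Shooting methods were applied to the nonlinear Dirac equation in \cite{BCDM}, to the Einstein--Yang--Mills equations in \cite{BFM,SW} and to boson stars in \cite{BW}. As in \cite{BFM}, we do not take the area radius as the independent variable.

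In Section \ref{sec2} we rescale the equations so that the limit $m\to+\infty$, $e/m\to1$ becomes a regular value of the parameters. The limit geometry is of Majumdar--Papapetrou type \cite{Ma,Pa}. The main difficulty is to keep gravity ahead of the electric repulsion. The inequality between total mass and total charge of G. Gibbons-C. Hull \cite{GH} requires the energy density to dominate the charge density, and for $e\ge m$ this fails wherever $E<1$. In Subsection \ref{mono} we replace it by a monotonicity formula for a local version of ``mass minus charge'', corrected by a spinor term. In Subsections \ref{osc} and \ref{asy} we show that a solution which stays in a suitable region and makes finitely many rotations is asymptotically flat.

Section \ref{sec3} deals with the jumps of the number of nodes. The continua are constructed in Subsection \ref{cont}, and the results announced above are proved in Subsection \ref{appl}.

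Throughout the paper $k\in\Z\setminus\{0\}$ and the integer $n\ge0$ are fixed. In the proofs, $c$ and $C$ denote positive constants which may change from line to line.

\section{Self-gravitating Dirac systems}\label{sec2}

Let $\eta=e/m$. Given $\ep>0$, which for the moment only fixes a unit of length, set
\[
x=m\sqrt\ep\,s,\quad r=m\sqrt\ep\,R,\quad L=\frac{T(0)}T,\quad
(u,\sqrt\ep\,v)=\sqrt{4|k|mT(0)}\;(\alpha,\beta),
\]
\[
N=\frac{dR}{ds},\quad X=-\frac RT\frac{dT}{ds},\quad Y=-RT\frac{d\phi}{ds},\quad
\rho=\frac{u^2+\ep v^2}L,\quad \sigma=\frac{u^2-\ep v^2}L,
\]
and write $E=1+\ep V$. A prime denotes $d/dx$. We put $\dot f=rf'$, which is the derivative with respect to $\tau=\int dx/r$. The equations of \cite[Sect. 3]{FSY3} become
\begin{gather}
u'=\frac kr\,u-(1+E)v,\qquad v'=Vu-\frac kr\,v,\label{D}\\
r'=N,\qquad \dot L=XL,\qquad \dot Y=-NY+\frac\eta2\rho,\label{M}\\
\begin{gathered}
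\dot E=\eta Y-XE,\qquad 2\dot N=1-N^2-Y^2-E\rho,\\
\dot X=Y^2-(N+X)X+E\rho-\frac\sigma2,
\end{gathered}\label{E}\\
N^2+2NX+Y^2-1=\ep\,\frac{uv'-vu'}L.\label{C}
\end{gather}
The equations for $N$ and $X$, together with \eqref{C}, are the three Einstein equations. Where $N>0$ one may use $R$ as the independent variable, and one finds the form given in \cite{FSY3}, with $A=N^2$.

\begin{Definition}\label{def-part}
A solution of \eqref{D}--\eqref{C} in $(0,+\infty)$ is particle-like if
\begin{description}
\item{(a)} as $x\to0^+$, $r,X,Y,u,v$ tend to $0$, $N$ and $L$ tend to $1$, and $E$ has a finite limit;
\item{(b)} as $x\to+\infty$, $N\to1$ and $L\to L_\infty\in(0,+\infty)$;
\item{(c)} $\int_0^{+\infty}(\alpha^2+\beta^2)T\,ds=1$, that is,
\begin{equation}\label{norm}
\int_0^{+\infty}\rho\,dx=4|k|m^2\sqrt\ep .
\end{equation}
\end{description}
It has positive energy if $E(0)>0$. Its nodes are the zeros of $u$ in $(0,+\infty)$.
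\end{Definition}

With the convention $T(+\infty)=1$, $\phi(+\infty)=0$, the frequency, the ADM mass, the total charge and the central redshift are
\begin{equation}\label{phys}
\begin{gathered}
\omega=mE(+\infty),\qquad M=\lim_{x\to+\infty}\frac{r(1-N^2)}{2m\sqrt\ep},\\
Q=\lim_{x\to+\infty}\frac{rY}{m\sqrt\ep}=2|k|e,\qquad \zeta=L_\infty-1 .
\end{gathered}
\end{equation}
The mass $m$ does not appear in \eqref{D}--\eqref{C}. Hence a solution which satisfies (a), (b) and $0<\int\rho<+\infty$ is particle-like, for the value of $m$ defined by \eqref{norm} and for $e=\eta m$.

We now measure the distance from extremality on the scale $\ep$, by writing
\begin{equation}\label{sub}
\eta=1+\ep\gamma,\quad E=1+\ep V,\quad N=1-Y-\ep p,\quad X=Y+\ep U .
\end{equation}
Then \eqref{E} and \eqref{C} turn into
\begin{equation}\label{S}
\begin{aligned}
\dot V&=-EU+(\gamma-V)Y,\\
\dot p&=-\Big(1-\frac{\ep p}2\Big)p+\frac12(V-\gamma)\rho,\\
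\dot U&=-(N+X+Y)U+\Big(V-\frac\gamma2\Big)\rho+\frac{v^2}L
\end{aligned}
\end{equation}
and
\begin{equation}\label{C2}
uv'-vu'=L\big(2NU-p(2-\ep p)\big).
\end{equation}
We denote by $({\cal S})$ the system \eqref{D}, \eqref{M}, \eqref{S} for the unknowns $u,v,r,L,Y,V,p,U$, in the region $r,L>0$, with $\eta,E,N,X$ defined by \eqref{sub}. It makes sense, and it implies \eqref{E}, also for $\ep=0$. Its parameters, together with an amplitude $a$, range in
\[
{\cal P}=\{\xi=(\ep,\gamma,a):\ \ep\ge0,\ 1+\ep\gamma>0,\ a>0\}.
\]

\begin{proposition}\label{local}
For every $\xi\in{\cal P}$, system $({\cal S})$ has a unique solution which is analytic at $x=0$ and satisfies
\[
r=x\hat r,\quad (u,v)=ax^{|k|}\hat z,\quad \hat r(0)=L(0)=V(0)=1,\quad Y(0)=p(0)=U(0)=0,
\]
with $\hat z(0)=(1,0)$ if $k>0$ and $\hat z(0)=(0,-1)$ if $k<0$. On its maximal interval $[0,x_*)$ it satisfies \eqref{C2}. The functions $Y,p,U,\hat r,L,V,\hat z$ are continuous in $(x,\xi)$, up to $x=0$ and $a=0$.
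\end{proposition}

\pf The vector $y=(Y,p,U,\hat r,L,V,\hat z)$ has to solve an analytic system $xy'={\cal F}(x,y,\xi)$, with ${\cal F}(0,y(0),\xi)=0$. The matrix $\partial_y{\cal F}(0,y(0),\xi)$ is triangular, and its eigenvalues are $-1$, $0$ and $-2|k|$. The classical Briot--Bouquet theorem states that, if no eigenvalue is a positive integer, there is a unique analytic solution with the given value at $0$, and that it depends analytically on the parameters.

By \eqref{D}--\eqref{E}, each side $f$ of \eqref{C} satisfies
\[
(rLf)'=L\big(N(E\rho-\sigma)+\dot E\rho\big).
\]
Since $rLf$ vanishes at $0$, the two sides coincide. This gives \eqref{C2} for $\ep>0$, and the case $\ep=0$ follows by continuity. \qed

By uniqueness, the component of $\hat z$ which vanishes at $0$ is odd in $x$, and all the other components of $y$ are even. Hence the metric and the fields are smooth at the centre. In both cases $u>0$ for small $x>0$.

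\subsection{Monotonicity formulas}\label{mono}

Set $q=1+N-Y$, so that
\begin{equation}\label{alg}
q+2Y+\ep p=2,\qquad 2N=q-\ep p,\qquad N+X=1-\ep p+\ep U .
\end{equation}
From $({\cal S})$ we obtain
\begin{gather}
(rY)'=\frac\eta2\rho,\qquad r(LE)'=\eta LY,\qquad r(LV)'=L(\gamma Y-U),\label{i1}\\
\dot q=\frac12q(2-q)-\frac12(E+\eta)\rho,\qquad (uv)'=Vu^2-(1+E)v^2,\label{i2}\\
\begin{gathered}
(rLp)'=\ep Lp\Big(U-\frac p2\Big)+\frac12(V-\gamma)L\rho,\\
(rLU)'=-LYU+\Big(V-\frac\gamma2\Big)L\rho+v^2 .
\end{gathered}\label{i3}
\end{gather}
In particular $Y>0$ and $E>1/L>0$ in $(0,x_*)$. Moreover,
\begin{equation}\label{box}
p,q\ge0\quad\Longrightarrow\quad Y\le1-|N|,\quad q\le2,\quad \ep p<2 .
\end{equation}
Let $w=\max\{p-U/2,0\}$. We shall work with the two $C^1$ functions
\begin{align*}
W&=r(uv'-vu')+uv=r\big(Vu^2+(1+E)v^2\big)-(2k-1)uv,\\
H&=rL(2p-\ep w^2)-uv .
\end{align*}
The first is the virial function of \eqref{D}. The second is the corrected difference between mass and charge mentioned in the Introduction.

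\begin{lemma}\label{formulas}
We have
\begin{align}
W'&=\big(\dot V+(1+N)V\big)u^2+\big(\ep\dot V-(1-N)(1+E)\big)v^2,\label{Wp}\\
H'&=\ep LG-\gamma\Big(1-\frac{\ep w}2\Big)u^2+\Big(2E+1-\eta+\frac{\ep w}2(1+\eta)\Big)v^2,\label{Hp}
\end{align}
and
\begin{equation}\label{HW}
\begin{array}{lll}
G=\frac12pqU+\frac14U^2(N+X+2Y),& H+W=rLU\big(q-\frac{\ep U}4\big)&\mbox{if }U\le2p,\\[4pt]
G=p(2U-p),& H+W=rL\big(qU-\ep p(U-p)\big)&\mbox{if }U\ge2p.
\end{array}
\end{equation}
Furthermore,
\begin{equation}\label{Wneg}
p,q\ge0,\quad V\le0,\quad \gamma Y<EU\quad\Longrightarrow\quad W'<0 .
\end{equation}
\end{lemma}

\pf Formula \eqref{Wp} follows from \eqref{D}, and the expressions of $H+W$ follow from \eqref{C2} and \eqref{alg}. Where $U\ge2p$, \eqref{Hp} is a direct consequence of \eqref{i2} and \eqref{i3}. Where $U<2p$ we have to subtract $\ep(rLw^2)'=\ep\big(2w(rLw)'-L(N+X)w^2\big)$, in which
\[
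(rLw)'=\ep Lp\Big(U-\frac p2\Big)+\frac12LYU-\frac\gamma4u^2-\frac{1+\eta}4v^2 .
\]
This gives \eqref{Hp} with
\[
G=(1-\ep w)\,p(2U-p)-wYU+(1-\ep p+\ep U)w^2,
\]
which reduces to the stated expression on inserting $w=p-U/2$.

Under the assumptions in \eqref{Wneg} we have $\dot V<-VY$. By \eqref{box}, the coefficient of $u^2$ in \eqref{Wp} is smaller than $qV\le0$, and that of $v^2$ is at most $(1-E)Y-(1+E)Y<0$. \qed

These formulas suggest the region in which the solutions should be followed.

\begin{Definition}\label{def-exit}
A point $x\in[0,x_*)$ is admissible if $q(x)>0$ and, in addition, either $V(x)>0$ or both $u(x)v(x)>0$ and $W(x)>0$. We denote by $[0,x_e)$ the largest interval of admissible points, by $[0,x_1)\subset[0,x_e)$ the largest one on which also $V>0$, and we set $J=(0,x_e]\cap(0,x_*)$.

We say that $\xi$ has a strict exit if $x_e<x_*$ and one of the following holds:
\begin{description}
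\item{(I)} $q(x_e)=0$ and $u(x_e)\ne0$;
\item{(II)} $q(x_e)>0$, and at all points $x>x_e$ close to $x_e$ we have $V<0$ and $\min\{uv,W\}<0$.
\end{description}
\end{Definition}

We shall use the following elementary fact. Let $f(0)=0$, let $g$ be continuous with $g(0)=1$, and assume that $\dot f+gf$ is nonnegative in $(0,\bar x]$ and positive near $0$. Then
\begin{equation}\label{pos}
f>0\quad\mbox{in }(0,\bar x],
\end{equation}
as is seen by multiplying by $\exp\int g\,d\tau$.

\begin{lemma}\label{signs}
Let $\gamma\le0$. Then $p$, $U$ and $H$ are positive in $J$; the functions $H$ and $L$ are increasing, and $(LV)'<0$, in $J$. Moreover,
\begin{gather}
\dot V\le-U,\quad N+2X>1\qquad\mbox{in }(0,x_1),\label{core}\\
V<0,\quad uv>0,\quad 2rLp\ge H,\quad rLqU\ge H\qquad\mbox{in }(x_1,x_e).\label{tail}
\end{gather}
If $x_e<x_*$, then $\xi$ has a strict exit.
\end{lemma}

\pf In $J\cap(0,x_1]$ we have $V\ge0$ and $E\ge1$. By \eqref{E}, the function $B=N+2X-1$ satisfies
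\[
\dot B=-\Big(1+\frac B2\Big)B+\frac32Y^2+\frac32E\rho-\sigma .
\]
Hence \eqref{pos} applies to $p$, $U$ and $B$, and \eqref{core} follows. By \eqref{box} we have $2(N+X)=B+1+N>0$ and $\ep w\le2$. Thus $G\ge0$ and $H'\ge2Ev^2$. As $H(0)=0$, the function $H$ is positive there.

Suppose that $x_1<x_e$, so that $V(x_1)=0$. Let $(x_1,x')\subset(x_1,x_e)$ be the largest interval on which $p,U,H$ are positive. In this interval $LV$ decreases by \eqref{i1}. Hence $V<0$, and admissibility gives $uv>0$ and $W>0$. Where $U\le2p$, formula \eqref{HW} shows that $q>\ep U/4$; consequently
\[
G\ge\frac{U^2}4\Big(\frac{\ep p}2+N+X\Big)\ge\frac{U^2}4\Big(1-\frac{\ep p}2\Big)\ge0 .
\]
So $H$ is still increasing. The last two inequalities in \eqref{tail} hold in $(x_1,x')$ by the definition of $H$ and by \eqref{HW}. If $x'<x_*$, they show that $p$ and $U$ are positive at $x'$ too. Therefore $x'=x_e$, and the assertions about $J$ are proved.

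Finally, let $x_e<x_*$. If $q(x_e)=0$, then $N(x_e)\le0$ by \eqref{alg}, and \eqref{C2} gives $uv'-vu'<0$ at $x_e$. At a zero of $u$ this expression equals $(1+E)v^2>0$; hence (I) holds. If $q(x_e)>0$, then $V\le0$ and $\min\{uv,W\}\le0$ at $x_e$. Since $(LV)'(x_e)<0$, we have $V<0$ just after $x_e$. There $uv$ and $W$ are strictly decreasing, by \eqref{i2} and \eqref{Wneg}; hence (II) holds. \qed

\begin{lemma}\label{global}
If $\gamma\le0$ and $x_e=x_*$, then $x_*=+\infty$, and $\tau\to+\infty$ as $x\to+\infty$.
\end{lemma}

\pf By \eqref{box} we have $rY\le r\le x$. Since $rY$ is increasing, $r$ is bounded below by a positive constant away from $x=0$. Assume $x_*<+\infty$. In $(0,x_1)$ we have $0<V\le1$, so the linear system \eqref{D} has bounded coefficients away from $0$. In $(x_1,x_*)$ the signs in \eqref{tail} give $(u^2+v^2)'\le2|k|(u^2+v^2)/r$. Thus $u$ and $v$ are bounded, and so is $\rho$, because $L\ge1$. Now \eqref{S} gives $\dot p\le C$ and $\dot U\le U+C$, so that $p$ and $U$ are bounded. Then $L$ and $LV$ are bounded as well, against the maximality of $x_*$. The last assertion follows from $r\le x$. \qed

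\subsection{Oscillatory properties}\label{osc}

Let $\theta$ be the continuous angular coordinate of $\hat z$, hence of $(u,v)$, with $\theta(0)=0$ if $k>0$ and $\theta(0)=-\pi/2$ if $k<0$. At a positive zero of $u$ we have $\theta'=1+E>0$. Therefore these zeros are simple, and their number in $(0,x]$ is the integer part of
\begin{equation}\label{count}
\frac{\theta(x)}\pi+\frac12 .
\end{equation}
We denote by $\nu(\xi)\le+\infty$ the number of zeros of $u$ in $J$. This integer plays the role of the index attached to the rotation number in \cite{CDP}.

\begin{lemma}\label{sturm}
Assume that $V\ge\delta>0$ and $r\ge\ell$ on an interval of length $\ell$, in which $u$ has at most $j$ zeros. Then $\sqrt{2\delta}\,\ell\le|k|+(j+1)\pi$.
\end{lemma}

\pf Let $\mu=\sqrt{\delta/2}$. The angular coordinate $\vartheta$ of $(\mu u,v)$ satisfies
\[
\vartheta'=\frac V\mu\cos^2\vartheta+\mu(1+E)\sin^2\vartheta-\frac kr\sin2\vartheta\ge\sqrt{2\delta}-\frac{|k|}\ell,
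\]
and it increases by at most $(j+1)\pi$ on the interval. \qed

When $\gamma\le0$, the first equation in \eqref{S} gives $\dot V\le-U-XV$, with equality if $\gamma=0$. Hence, in $(0,x_1)$, the positive function $y=U/V$ satisfies the Riccati inequality
\begin{equation}\label{ric}
\dot y\ge y^2-(1-\ep p)y+\rho+\frac{v^2}L .
\end{equation}

\begin{proposition}\label{finitecore}
If $\gamma\le0$, $x_e=x_*$ and $\nu(\xi)<+\infty$, then $x_1<+\infty$.
\end{proposition}

\pf Suppose that $V>0$ in $(0,+\infty)$. Since $V$ is decreasing and $|r'|\le1$, Lemma \ref{sturm} applies on $[x-r(x)/2,x]$ with $\delta=V(x)$. Thus
\begin{equation}\label{r2V}
\sup_{x>0}\,r^2V<+\infty .
\end{equation}

1. Assume that $L$ is bounded. This is always so if $\gamma<0$, because $r(L(V-\gamma))'=-\eta LU<0$ gives $-\gamma L\le1-\gamma$. For $x\ge1$ we have $X\ge Y\ge c/r$, so that $\int_1^{+\infty}r^{-2}dx<+\infty$; in particular $r$ is unbounded. Moreover,
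\[
(rL^2U)'=\ep L^2U^2+\Big(V-\frac\gamma2\Big)L^2\rho+Lv^2\ge0,
\]
whence $U\ge c/r$ for $x\ge1$. By \eqref{core} and $r'\le1$,
\[
V(x)\ge c\int_x^{+\infty}\frac{dt}{(r(x)+t-x)^2}=\frac c{r(x)},
\]
which contradicts \eqref{r2V}.

2. Assume that $\gamma=0$ and $L\to+\infty$. We have $y\le1$ everywhere, since otherwise \eqref{ric} would force $y$ to blow up at a finite value of $\tau$. By \eqref{M} and \eqref{ric}, the function $d=y-2Y$ satisfies
\[
\dot d\ge-(1-\ep p-y-2Y)d+2Y^2 .
\]
Hence $0<d\le1$ by \eqref{pos}, and $Y\le1/2$. As $LV\le1$, we have $U\le V\to0$.

We claim that $p\to0$. The inequality $N+2X>1$ reads $\ep p<Y+2\ep U$, so that eventually $\ep p\le1$ and $\dot p\le(-p+V\rho)/2$. By \eqref{ric},
\begin{equation}\label{rho}
\rho\le\dot y+y-y^2,
\end{equation}
and so the integral of $\rho\,d\tau$ over any $\tau$-interval of length one is at most $5/4$. Since $V\to0$, the claim follows.

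Now $N\ge1/2+o(1)$, and \eqref{M} and \eqref{rho} give
\[
Y\le\rho-2\dot Y+o(1)\le\dot d+y-y^2+o(1).
\]
On the other hand, the $\tau$-derivative of $\log(r^2V)$ is $2N-X-y=2-3Y-y+o(1)$. Therefore
\[
\frac d{d\tau}\big(\log(r^2V)+3d\big)\ge2-4y+3y^2+o(1)\ge\frac23+o(1),
\]
which again contradicts \eqref{r2V}. \qed

\subsection{Asymptotic estimates}\label{asy}

The behaviour at infinity is conveniently described by the five functions
\begin{equation}\label{five}
rY,\qquad rp,\qquad rU,\qquad L-1,\qquad -V .
\end{equation}

\begin{Definition}\label{def-loc}
A parameter $\xi\in{\cal P}$ is localized if $x_e=+\infty$, $V<1$ in $(0,+\infty)$ and, as $x\to+\infty$, $N\to1$, $u$ and $v$ decay exponentially, and the functions \eqref{five} have finite positive limits. We denote by $\Sigma_n$ the set of localized parameters with $\nu(\xi)=n$.
\end{Definition}

\begin{lemma}\label{rough}
Assume $\gamma\le0$, $x_e=x_*$ and $\nu(\xi)<+\infty$. Then $r\to+\infty$ and $uv\to0$ as $x\to+\infty$, and for large $x$ the functions \eqref{five} lie between two positive constants.
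\end{lemma}

\pf By Proposition \ref{finitecore} we can fix $x_2>x_1$; we work in $[x_2,+\infty)$. There $LV\le-c$, so that
\[
(uv)'\le-c\,\frac{u^2}L-v^2,\qquad uv>0 .
\]
Hence $\rho$ and $v^2$ are integrable, and $rY$ is bounded. If $\gamma<0$, then $\dot V<0$ wherever $V\ge\gamma$; thus $V\le\max\{\gamma,V(x_2)\}<0$, and $u^2$ is integrable too. In all cases \eqref{i3} gives
\[
(rLU)'\le-\frac\gamma2(u^2+\ep v^2)+v^2\in L^1(x_2,+\infty).
\]
So $rLU$ is bounded, and \eqref{tail} yields $q\ge c>0$.

Since $r\ge c$ and $E\le1$, the last term in the equation for $q$ in \eqref{i2} is integrable with respect to $\tau$. Together with $c\le q\le2$, this implies $q\to2$. By \eqref{alg} we get $N\to1$, and $r/x\to1$. Now $X\le C/r$, so $L$ is bounded, and $V$ is bounded by \eqref{i1}. Moreover,
\[
(rp)'=-\Big(Y+\frac{\ep p}2\Big)p+\frac12(V-\gamma)\rho\le C\rho,
\]
so $rp$ is bounded. The lower bounds follow from \eqref{tail} and from the monotonicity of $H$, $rY$, $L$ and $LV$. Finally, $uv$ is decreasing and integrable, and so it tends to $0$. \qed

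The next result is the one which allows us to cross the value $\gamma=0$.

\begin{proposition}\label{far}
Let $\xi_0$ satisfy the assumptions of Lemma \ref{rough}. Then $\xi_0$ has an open neighbourhood ${\cal N}$ in ${\cal P}$ such that every $\xi\in{\cal N}$, whatever the sign of $\gamma$, satisfies one of the following:
\begin{description}
\item{(1)} $\xi$ has a strict exit and $\nu(\xi)\le\nu(\xi_0)+1$;
\item{(2)} $\xi$ is localized and $\nu(\xi)=\nu(\xi_0)$.
\end{description}
On the set of localized parameters of ${\cal N}$, the limits in Definition \ref{def-loc} are uniform, and hence continuous in $\xi$.
\end{proposition}

\pf Choose $\delta\in(0,1)$ and $A$ such that, for $\xi_0$ and large $x$, the functions \eqref{five} take values in $(2\delta,A)$. Let $\Lambda$ be large. By Lemma \ref{rough} and continuous dependence there are $\bar x$ and ${\cal N}$ with the following properties, for all $\xi\in{\cal N}$. The interval $[0,\bar x]$ is admissible, and $u$ has $\nu(\xi_0)$ zeros in $(0,\bar x]$. At $\bar x$ the functions \eqref{five} belong to $(2\delta,A)$, and $r>\Lambda$, $0<uv<1/\Lambda$. We may also assume that $|\xi-\xi_0|<1$ and $\gamma<\delta/(A+2)^2$.

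Let $[\bar x,x']\subset[\bar x,x_e)$ be an interval on which the functions \eqref{five} stay in $[\delta,A+\delta]$. The constants below do not depend on $\Lambda$, $\xi$, $x'$. We have $|N-1|\le C/r$; so, if $\Lambda$ is large, $r\ge\Lambda+(x-\bar x)/2$ and $q\ge1$. Since $V\le-\delta$, we have $uv>0$ and
\[
(uv)'\le-\delta(u^2+v^2)\le-2\delta\,uv .
\]
Therefore
\begin{equation}\label{decay}
\int_x^{x'}(u^2+v^2)\le\frac{\exp(-2\delta(x-\bar x))}{\delta\Lambda},\qquad \bar x\le x\le x' .
\end{equation}
By $({\cal S})$, the derivative of each function in \eqref{five} is bounded in absolute value by $C(r^{-2}+u^2+v^2)$. Its variation on $[\bar x,x']$ is thus at most $C/\Lambda$, which is less than $\delta$ for large $\Lambda$. It follows that all these estimates hold in the whole of $[\bar x,x_e)$. In particular, $u$ does not vanish there.

If $x_e<+\infty$, the solution stays bounded, and $x_e<x_*$. At $x_e$ we have $q>0$, $V<0$ and $(uv)'<0$. Since $E>1/L$, the bound on $\gamma$ gives $\gamma Y<EU$, and $W'<0$ by \eqref{Wneg}. Hence (1) holds.

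If $x_e=+\infty$, the same estimates give the uniform convergence of $N$ and of the functions \eqref{five}. The coefficients of \eqref{D} are bounded, so \eqref{decay} implies pointwise exponential decay. It remains to see that $V<1$ in $(0,\bar x]$, if ${\cal N}$ is small. On an interval $(0,x'']$ independent of $\xi$ we have $V>1/2>\gamma$; there $U>0$ by \eqref{pos}, and $\dot V<0$. On $[x'',\bar x]$ the inequality holds for $\xi_0$ by Lemma \ref{signs}, and it persists by continuity. \qed

\section{The shooting problem}\label{sec3}

We are going to find elements of $\Sigma_n$ on the boundary ${\cal B}_n$, relative to ${\cal P}$, of the set
\[
{\cal O}_n=\{\xi\in{\cal P}:\ \nu(\xi)>n\}.
\]
Admissibility is an open condition, so $x_e$ is a lower semicontinuous function of $\xi$. In particular, if $u$ has more than $n$ zeros in $(0,x_e)$, then $\xi$ is interior to ${\cal O}_n$.

\begin{lemma}\label{constant}
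If $\xi_0$ has a strict exit, then $\nu$ is constant near $\xi_0$.
\end{lemma}

\pf In case (I) we have $\dot q(x_e)<0$ by \eqref{i2}. In both cases, then, the points just after $x_e$ fail to be admissible because of strict inequalities, and these persist for $\xi$ near $\xi_0$. Hence $x_e$ and $\theta(x_e)$ are continuous at $\xi_0$. If $u(x_e)\ne0$ for $\xi_0$, the conclusion follows from \eqref{count}.

Otherwise we are in case (II), with $\theta(x_e)=j\pi+\pi/2$ for some $j$, and $W(x_e)=r(1+E)v^2>0$. For $\xi$ near $\xi_0$ the functions $q$ and $W$ are positive at the exit point. Since this point is not admissible, $uv\le0$ there. Thus $\theta(x_e)$ is close to $j\pi+\pi/2$ and not smaller than it, and \eqref{count} gives $\nu(\xi)=j+1=\nu(\xi_0)$. \qed

\begin{proposition}\label{boundary}
Every $\xi_0\in{\cal B}_n$ with $\gamma\le0$ has a neighbourhood ${\cal N}$, as in Proposition \ref{far}, such that ${\cal B}_n\cap{\cal N}\subset\Sigma_n$.
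\end{proposition}

\pf By Lemma \ref{constant}, no point of ${\cal B}_n$ has a strict exit. Hence $x_e=x_*$ for $\xi_0$, by Lemma \ref{signs}. As $\xi_0$ is not interior to ${\cal O}_n$, we have $\nu(\xi_0)\le n$. So Proposition \ref{far} applies. The neighbourhood ${\cal N}$ meets ${\cal O}_n$, which forces $\nu(\xi_0)=n$. Every point of ${\cal B}_n\cap{\cal N}$ satisfies alternative (2), and so belongs to $\Sigma_n$. \qed

It remains to examine small and large amplitudes.

\begin{lemma}\label{small}
Let $(\ep,\gamma)$ range in a compact set. There exists $a_->0$ such that $\xi$ is interior to ${\cal O}_n$ when $a\le a_-$.
\end{lemma}

\pf For $a=0$ we have $r=x$, $V=1$ and $q=2$ for all $x$. Fix $\ell>|k|+(n+1)\pi$. If $a$ is small, then $V>1/2$, $q>0$ and $r\ge x/2$ in $[0,3\ell]$. Thus $x_e>3\ell$, and by Lemma \ref{sturm} the function $u$ has more than $n$ zeros in $[2\ell,3\ell]$. \qed

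\begin{lemma}\label{large}
For every $\bar\ep>0$ there exists $a_+$ such that, if $\ep\le\bar\ep$, $\gamma\le0$ and $a\ge a_+$, then $\xi$ has a strict exit and $\nu(\xi)=0$.
\end{lemma}

\pf Let $h=2+\bar\ep$ and $x_0=1/h$. We work at the points of $J$ with $x\le\min\{x_0,x_1\}$, where $0\le V\le1$, $1+E\le h$ and $r\le x\le1/h$. Set
\[
f=u,\quad t=v/u\quad\mbox{if }k>0;\qquad f=-v,\quad t=-u/v\quad\mbox{if }k<0 .
\]
In the two cases we have, respectively,
\[
t'=V+(1+E)t^2-\frac{2|k|}r\,t,\qquad t'=1+E+Vt^2-\frac{2|k|}r\,t .
\]
Since $t(0)=0$, and $t'\le1-h<0$ when $t=1$, we obtain $0<t<1$. Then \eqref{D} gives
\begin{equation}\label{growth}
\frac{f'}f\ge\frac{|k|}r-h,\qquad \exp(hx)f\ge ax^{|k|}.
\end{equation}
In particular, $u$ does not vanish.

We claim that $x_1<x_0$ if $a$ is large. Suppose that $x_1\ge x_0$, and put
\[
\hat L=\exp\int_0^x\frac Yr\,dx,\qquad S=\frac{\exp(2hx)f^2}{\hat L}.
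\]
By \eqref{core} we have $\int U\,d\tau\le1$, so that $\hat L\le L\le\exp(\bar\ep)\hat L$. Using \eqref{growth} and $Y\le1$, we find
\[
\dot S\ge S,\qquad \rho\le CS,\qquad \rho+\frac{v^2}L\ge cS\qquad\mbox{in }(0,x_0),
\]
with constants which depend only on $\bar\ep$. Let $\delta>0$ be small, and let $(0,x_a)\subset(0,x_0)$ be the largest interval on which $S<\delta$. On it $\int\rho\,d\tau\le C\delta$. Then \eqref{i2} gives $q\ge3/2$, whence $N\ge1/2$; and \eqref{M} gives $\int Yd\tau\le\int\rho\,d\tau$, whence $\hat L\le2$. Fix such a $\delta$. By \eqref{growth} we have $a^2x_a^{2|k|}\le2\delta$, so that $x_a\to0$ as $a\to+\infty$.

Since $S'\ge S/x$, we have $S\ge\delta x_0/(2x_a)$ in $[x_0/2,x_0)$ for large $a$. There \eqref{ric} gives $\dot y\ge y^2-y+c/x_a$. For large $a$, this forces $y$ to blow up within a $\tau$-time smaller than $\log2$. But the $\tau$-length of $[x_0/2,x_0)$ is at least $\log2$. The claim is proved.

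If we had $x_1<x_e$, then $V=0$, $uv>0$ and $W>0$ at $x_1$. This is impossible: for $k<0$ we have $uv<0$, while for $k>0$ we have $W=uv(2rt+1-2k)<0$. Hence $x_e=x_1$ and $\nu(\xi)=0$. By Lemmas \ref{global} and \ref{signs}, the exit is strict. \qed

\section{The nonlinear eigenvalue problem}

\subsection{A continuation result}\label{cont}

We need a standard separation property. It rests on the unicoherence of convex sets \cite[\S57]{Ku}: if a convex set is the union of two connected, relatively closed subsets, then their intersection is connected.

\begin{lemma}\label{top}
Let $a_-<a_+$ be continuous functions on an interval $I$, and let
\[
{\cal R}=\{(\ep,a):\ \ep\in I,\ a_-(\ep)\le a\le a_+(\ep)\}.
\]
Assume that ${\cal B}$ is closed in ${\cal R}$ and that the graphs of $a_-$ and $a_+$ lie in different components of ${\cal R}\setminus{\cal B}$. Then ${\cal B}$ contains a connected set, closed in ${\cal R}$, which projects onto $I$.
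\end{lemma}

\pf All topological notions are relative to ${\cal R}$, which is homeomorphic to $I\times[0,1]$. Let ${\cal A}$ be the component of ${\cal R}\setminus{\cal B}$ containing the lower graph, and let ${\cal A}'$ be the component of ${\cal R}\setminus\overline{\cal A}$ containing the upper one. The sets $\overline{{\cal A}'}$ and ${\cal R}\setminus{\cal A}'$ are closed and connected, and they cover ${\cal R}$. Their intersection $\partial{\cal A}'\subset\partial{\cal A}\subset{\cal B}$ is therefore connected. It meets every vertical segment joining the two graphs. \qed

For $\eta>0$, let ${\cal P}_\eta=\{\xi\in{\cal P}:\ \ep>0,\ 1+\ep\gamma=\eta\}$. We use $(\ep,a)$ as coordinates on this surface.

\begin{Theorem}\label{continua}
(1) For every $\eta\in(0,1]$ the set $\Sigma_n\cap{\cal P}_\eta$ contains a connected set, closed in ${\cal P}_\eta$, on which $\ep$ takes every value in $(0,+\infty)$.

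(2) For every $\bar\ep>0$ there exist $\gamma_*>0$ and a compact set ${\cal K}\subset\Sigma_n$, on which the limits in Definition \ref{def-loc} are uniform, with the following property. If
\[
0<\ep_1<\ep_2\le\bar\ep,\qquad |\eta-1|\le\gamma_*\ep_1,
\]
then ${\cal K}\cap{\cal P}_\eta$ contains a continuum on which the range of $\ep$ is $[\ep_1,\ep_2]$.
\end{Theorem}

\pf (1) On ${\cal P}_\eta$ we have $\gamma\le0$. The bounds in Lemmas \ref{small} and \ref{large} are locally uniform in $\ep\in(0,+\infty)$. In view of Lemma \ref{constant}, there are continuous positive functions $a_-<a_+$ whose graphs lie in the interior of ${\cal O}_n$ and in the interior of its complement, respectively. These graphs are separated by ${\cal B}_n$. We conclude by Lemma \ref{top} and Proposition \ref{boundary}.

(2) Take constants $a_-<a_+$ as in Lemmas \ref{small} and \ref{large}, for $0\le\ep\le\bar\ep$ and $\gamma=0$. For $0<\gamma_*<1/\bar\ep$ let
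\[
{\cal Q}=[0,\bar\ep]\times[-\gamma_*,\gamma_*]\times[a_-,a_+]\subset{\cal P},\qquad {\cal K}={\cal B}_n\cap{\cal Q}.
\]
The compact set ${\cal K}\cap\{\gamma=0\}$ is covered by finitely many of the neighbourhoods given by Proposition \ref{boundary}. If $\gamma_*$ is small, they cover the whole of ${\cal K}$. Then ${\cal K}\subset\Sigma_n$, and the limits are uniform on ${\cal K}$. If $\gamma_*$ is small, moreover, the faces $a=a_-$ and $a=a_+$ of ${\cal Q}$ lie in the interior of ${\cal O}_n$ and of its complement, respectively. The rectangle
\[
\{(\ep,(\eta-1)/\ep,a):\ \ep_1\le\ep\le\ep_2,\ a_-\le a\le a_+\}
\]
is contained in ${\cal Q}$, and Lemma \ref{top} applies to it. \qed

\subsection{Application to the Einstein--Dirac--Maxwell equations}\label{appl}

Let $\xi\in\Sigma_n$ with $\ep>0$. By the observation following Definition \ref{def-part}, $\xi$ gives a particle-like solution of positive energy with $n$ nodes, for which $\max E=E(0)=1+\ep$. Denote limits at infinity by the subscript $\infty$, and set
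\[
I(\xi)=\int_0^{+\infty}\rho\,dx=\frac2\eta\,(rY)_\infty .
\]
Then \eqref{norm}, \eqref{phys} and \eqref{sub} give
\begin{equation}\label{dict}
m^2=\frac{I(\xi)}{4|k|\sqrt\ep},\qquad m-\omega=-m\ep V_\infty,\qquad M-Q=\frac{\sqrt\ep}m\,(rp)_\infty .
\end{equation}
Since $LE$ is increasing, we also have $(1+\zeta)\omega/m>1+\ep$. Therefore
\begin{equation}\label{ineq}
0<\omega<m,\qquad M>Q,\qquad \zeta>\ep .
\end{equation}
We can now prove our main result, in which both the mass and the charge are prescribed.

\begin{Theorem}\label{main}
For every $k\in\Z\setminus\{0\}$ and $n\ge0$ there exist positive constants $m_0$, $c$, $C$ such that, if
\[
m\ge m_0\qquad\mbox{and}\qquad|e-m|\le c\,m^{-3},
\]
then the Einstein--Dirac--Maxwell equations for $2|k|$ fermions of mass $m$ and charge $e$ have a particle-like solution of positive energy with exactly $n$ nodes. Its spinor decays exponentially, $dR/ds>0$ everywhere, and
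\begin{equation}\label{sizes}
\frac1C\le m^3(m-\omega)\le C,\qquad \frac1C\le m^3(M-Q)\le C,\qquad \frac1C\le\zeta\le C .
\end{equation}
\end{Theorem}

\pf Take $\gamma_*$ and ${\cal K}$ from Theorem \ref{continua}(2), with $\bar\ep=1$. The functions $I$, $-V_\infty$, $(rp)_\infty$ and $L_\infty-1$ are continuous and positive on the compact set ${\cal K}$. Choose $0<I_1<I_2$ with $I_1\le I\le I_2$ on ${\cal K}$, and define
\[
\ep_j=\frac{I_j^2}{16k^2m^4}\quad(j=1,2),\qquad c=\frac{\gamma_*I_1^2}{16k^2},\qquad \eta=\frac em .
\]
If $m_0$ is large, then $\ep_2\le1$. The assumption on $e$ means that $|\eta-1|\le\gamma_*\ep_1$. Hence there is a continuum in ${\cal K}\cap{\cal P}_\eta$ on which $\ep$ ranges over $[\ep_1,\ep_2]$. On it the continuous function $I(\xi)/(4|k|\sqrt\ep)$ is at least $m^2$ where $\ep=\ep_1$, and at most $m^2$ where $\ep=\ep_2$. So it equals $m^2$ at some point. The corresponding solution has mass $m$ and charge $e$, and \eqref{sizes} follows from \eqref{dict}.

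Finally, $q$ and $p$ are continuous on $[0,+\infty)\times{\cal K}$, and they tend uniformly to $2$ and $0$ at infinity. Since $q>0$, it has a positive lower bound, while $p$ is bounded. Hence $2N=q-\ep p>0$ if $m_0$ is large. \qed

\begin{remark}\label{MP}
{\rm For $e\ge m$ these solutions satisfy $M>2|k|m$: they are heavier than their constituents, in agreement with the computations in \cite{FSY2}. Their unit of length $1/(m\sqrt\ep)$ is comparable with $M$. As $m\to+\infty$, the parameters converge, up to subsequences, to a point of ${\cal K}$ with $\ep=0$. At such a point $X=Y=1-N$, so $\varrho=rL$ satisfies $\varrho'=L$, and
\[
dx^2+r^2d\Omega^2=L^{-2}(d\varrho^2+\varrho^2d\Omega^2).
\]
The limit geometry is thus that of a smooth, non-flat Majumdar--Papapetrou star, in which the charge density equals the mass density.}
\end{remark}

If only the ratio $e/m$ is prescribed, Theorem \ref{continua} and \eqref{ineq} give at once the following result; for its second part one takes $\ep_1=(\eta-1)/\gamma_*$ and $\ep_2=\bar\ep$.

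\begin{Theorem}\label{branches}
Let $k\in\Z\setminus\{0\}$ and $n\ge0$.
\begin{description}
\item{(1)} For every $\eta\in(0,1]$ there is a connected family of particle-like solutions of positive energy, with $e/m=\eta$ and $n$ nodes, on which $\max E$ takes every value in $(1,+\infty)$.
\item{(2)} For every $\bar\ep>0$ there exists $\gamma_*>0$ such that, for $1<\eta<1+\gamma_*\bar\ep$, there is such a family on which $\max E$ takes every value in $[1+(\eta-1)/\gamma_*,\,1+\bar\ep]$.
\end{description}
All these solutions have an exponentially decaying spinor and satisfy $0<\omega<m$, $M>Q$ and $\zeta>\max E-1$.
\end{Theorem}

We finish with a necessary condition, which holds for all solutions and not only for those constructed above.

\begin{Theorem}\label{necessary}
For every particle-like solution of positive energy, the number $b=\sup E$ belongs to $(1,+\infty)$, and
\[
0<\omega\le m,\qquad e^2<\Big(3-\frac2b\Big)\omega^2 .
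\]
In particular, no such solution exists if $e\ge\sqrt3\,m$.
\end{Theorem}

\pf We use \eqref{D}--\eqref{E} with $\ep=1$. The function $rY$ is positive and bounded, and $r/x\to1$. Hence $LE$ increases to a finite limit, so that $E>0$ and $E\to\lambda=\omega/m>0$. The function $u^2+v^2$ is integrable and, for large $x$, has a bounded logarithmic derivative; so it tends to $0$. Moreover,
\begin{equation}\label{komar}
(rLX)'=LY^2+E(u^2+v^2)-\frac12(u^2-v^2)
\end{equation}
is integrable. Thus $X=O(1/x)$ and $E'=O(x^{-2})$.

Suppose $\lambda>1$. Then $F=(E-1)u^2+(E+1)v^2-2kuv/r$ is comparable with $u^2+v^2$ for large $x$, and
\[
F'=E'(u^2+v^2)+\frac{2kN}{r^2}\,uv=O(x^{-2})F .
\]
So $F$ has a positive limit, which is impossible. Hence $\lambda\le1$.

Suppose $b\le1$. Then $uv$ is nonincreasing and vanishes at both ends, so $v\equiv0$ by \eqref{i2}. By \eqref{D}, $|u|$ is monotone; as it vanishes at both ends, $u\equiv0$, against \eqref{norm}. Hence $b>1$.

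Set $\kappa=3-2/b>1$ and
\[
D=\frac\kappa\eta\,rLEY-rLX-\frac{uv}2 .
\]
From \eqref{i1}, \eqref{i2} and \eqref{komar} we obtain
\[
D'=(\kappa-1)\Big(LY^2+\frac E2v^2\Big)+\Big(1-\frac Eb\Big)u^2>0 .
\]
Since $D(0)=0$, the function $D$ is positive and increasing. The equation for $E$ can be written as
\begin{equation}\label{Eprime}
r^2E'=\frac{rY}\eta\,(\eta^2-\kappa E^2)+\frac EL\Big(D+\frac{uv}2\Big).
\end{equation}
Assume by contradiction that $\eta^2\ge\kappa\lambda^2$. By \eqref{Eprime} we have $E'>0$, and so $E<\lambda$, for large $x$. Let $(x_0,+\infty)$, with $x_0\ge0$, be the largest half-line on which $E<\lambda$. As $\lambda\le1$, the product $uv$ is strictly decreasing there, and hence positive. Then \eqref{Eprime} gives $E'>0$ on the whole half-line. This excludes $E(x_0)=\lambda$, so $x_0=0$. But $uv$ vanishes at $0$, and it cannot be positive and decreasing in $(0,+\infty)$. \qed

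\begin{corollary}
Let $\eta_{k,n}$ be the supremum of $e/m$ over all particle-like solutions of positive energy with the given $k$ and with $n$ nodes. Then
\[
1<\eta_{k,n}\le\sqrt3 .
\]
\end{corollary}

\begin{remark}
{\rm Since $3-2/b\le b^2$, Theorem \ref{necessary} gives $e/m-1<b-1$. By Theorem \ref{branches} with $\bar\ep=1$, for every $b\in(1,2)$ solutions with $\max E=b$ exist whenever $e/m-1\le\gamma_*(b-1)$. The largest possible excess of charge is therefore exactly of order $b-1$ as $b\to1^+$.

Our argument does not determine $\eta_{k,n}$, and it gives no numerical value for $\gamma_*$. It says nothing about stability, nor about the spiral shape of the branches observed in \cite{FSY2}. Moreover, we have proved that the area radius is monotone only for the solutions in Theorem \ref{main}; those in Theorem \ref{branches} are smooth and free of horizons, but are described by means of the distance $s$.}
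\end{remark}

\end{document}
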